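\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QZ}{Q_{\mathbb{Z}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\sst}{\mathrm{sst}}

\title{Motives of Quiver Nullcones via a Twisted Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of both formulas of G\"osmann and Reineke for the motive of the variety of nilpotent representations of a quiver, deducing the wall-crossing type formula from the explicit one without the Hesselink stratification.
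\end{abstract}

\section{Introduction}

The nullcone of the base change action on a space of quiver representations consists of the nilpotent representations. For a single loop, its points over a finite field were counted by Fine and Herstein \cite{FH}, and for an arbitrary quiver by Bozec, Schiffmann and Vasserot \cite[Lemma~2.6]{BSV}.

G\"osmann and Reineke \cite{GR} found two formulas for its motive. The first \cite[Theorem~2.2]{GR} is an explicit recursion. They prove it by stratifying the nullcone by socle type, analysing the two projections of an incidence variety, and inverting the resulting relations. The second \cite[Theorem~5.7]{GR} is a product formula of wall-crossing type, involving semistable representations of an infinite level quiver. Its proof rests on the Hesselink stratification \cite{He}, on Le~Bruyn's description of the strata \cite{LB}, on a theorem excluding balanced coweights which are not minimal, and on several changes of the index set. We know of no other proof of the second formula.

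Here we prove both formulas by computations with formal series. The only geometric argument is the standard one which turns a unique filtration by subrepresentations into a product of series (Lemma~\ref{filt}).

For the first formula (Theorem~\ref{rec}), the closest earlier work is that of Hua \cite[Corollary~2.1]{Hua}. Over finite fields, he factors the series of all representations into the series of so-called monomorphic representations and the series of nilpotent ones, and he counts the former. We add one observation: by the $q$-binomial theorem, the monomorphic series itself has the series of all representations as a left factor. Cancelling this factor gives the recursion.

The larger simplification concerns the second formula (Theorem~\ref{wcf}). The specialization appearing in it turns out to be a trace, twisted by the shift of the level quiver (Lemma~\ref{trace}). We cut off the level quiver on one side and shift its Harder--Narasimhan factorization by one step; taking the trace then reduces the second formula to the first. No optimal coweight or Hesselink stratum is needed, and accordingly the proof gives no information on the individual strata. The general idea of taking traces of slope-ordered products is familiar from the study of BPS monodromies \cite{CNV}; to our knowledge, the present use of it is new.

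Both proofs also work for counts of points over finite fields (Corollary~\ref{ff}), as was expected in \cite{GR}. For the first formula, this extension was already noted in \cite[Section~2]{G}.

\section{The explicit formula}\label{s2}

\subsection{Nilpotent quiver representations}

Let $Q$ be a finite quiver with vertex set $Q_0$; loops and oriented cycles are allowed. Representations are complex and of finite total dimension. For $\bd\in\mathbb{N}Q_0$, we put $\dim\bd=\sum_id_i$ and
\[
R_\bd=\bigoplus_{\alpha\colon i\to j}\operatorname{Hom}\bigl(\mathbb{C}^{d_i},\mathbb{C}^{d_j}\bigr),\qquad
G_\bd=\prod_{i}\mathrm{GL}_{d_i}(\mathbb{C}).
\]
The Euler form is $\langle\bd,\be\rangle=\sum_id_ie_i-\sum_{\alpha\colon i\to j}d_ie_j$.

Let $S_i$ be the one-dimensional representation at the vertex $i$ on which all arrows act by zero. A representation is \emph{nilpotent} if all its composition factors are among the $S_i$. This property passes to subrepresentations, quotients and extensions. By the Hilbert criterion, the nilpotent representations in $R_\bd$ form the nullcone $N_\bd$ of the action of $G_\bd$ \cite[Section~1.4]{LB}.

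\subsection{Motives and filtrations}

Let $\LL$ be the class of the affine line in the Grothendieck ring $K_0(\mathrm{Var}_\mathbb{C})$, and let $\MM$ be the localization of this ring at $\LL$ and all $1-\LL^k$ with $k\geq1$. A bijective morphism of complex varieties $X\to Y$ gives $[X]=[Y]$ \cite[Lemma~2.9]{B}. We write $(\LL)_d=(1-\LL)\cdots(1-\LL^d)$ and $(\LL)_\bd=\prod_i(\LL)_{d_i}$, so that $[\mathrm{GL}_d]=(-1)^d\LL^{\binom d2}(\LL)_d$.

The ring $\MM_\LL\llbracket Q_0\rrbracket$ consists of all formal sums $\sum_\bd x_\bd t^\bd$ with $x_\bd\in\MM$, multiplied by the rule
\[
t^\bd\cdot t^\be=\LL^{-\langle\bd,\be\rangle}t^{\bd+\be}.
\]
A series with constant term $1$ has a two-sided inverse, given by the geometric series. For a locally closed $G_\bd$-stable subset $X\subset R_\bd$, put $I(X)=\frac{[X]}{[G_\bd]}t^\bd$. The \emph{series of a class} of representations is the sum of these terms over its loci in all the $R_\bd$.

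The next lemma is a motivic form of a well-known Hall algebra computation \cite[Lemma~3.3]{R06}. Let $X_k\subset R_{\bd^k}$ be locally closed and $G_{\bd^k}$-stable, where $\bd^1+\dots+\bd^s=\bd$. A filtration $V=V^0\supset\dots\supset V^s=0$ by subrepresentations has \emph{type} $(X_1,\dots,X_s)$ if each $V^{k-1}/V^k$ is isomorphic to a point of $X_k$.

\begin{Lemma}\label{filt}
Let $Y\subset R_\bd$ be locally closed and $G_\bd$-stable, and let $\mathcal{X}$ be a finite set of types. Suppose that the number of pairs consisting of a type in $\mathcal{X}$ and a filtration of $V$ of that type is one for $V\in Y$, and zero for $V\in R_\bd\setminus Y$. Then
\[
I(Y)=\sum_{(X_1,\dots,X_s)\in\mathcal{X}}I(X_1)\cdots I(X_s).
\]
\end{Lemma}

\begin{proof}
Fix a type and a flag of graded subspaces with subquotients of dimensions $\bd^k$. Let $P\subset G_\bd$ be its stabilizer, and let $Z\subset R_\bd$ be the locus where the flag is a filtration of the given type. Both consist of block triangular matrices, so
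\[
[Z]=\LL^{\sum_{k<l}\sum_{\alpha\colon i\to j}d^k_id^l_j}\prod_k[X_k],\qquad
[P]=\LL^{\sum_{k<l}\sum_id^k_id^l_i}\prod_k[G_{\bd^k}].
\]
The variety $G_\bd\times^PZ$ parametrizes representations with a filtration of this type. Since $G_\bd\to G_\bd/P$ is Zariski-locally trivial,
\[
\frac{[G_\bd\times^PZ]}{[G_\bd]}t^\bd=\frac{[Z]}{[P]}t^\bd=I(X_1)\cdots I(X_s).
\]
By assumption, the disjoint union of these varieties maps bijectively onto $Y$.
\end{proof}

\subsection{The recursion}

We consider the three series
\[
R=\sum_\bd\frac{[R_\bd]}{[G_\bd]}t^\bd,\qquad
N=\sum_\bd\frac{[N_\bd]}{[G_\bd]}t^\bd,\qquad
E=\sum_\bd\frac{t^\bd}{(\LL)_\bd}.
\]

\begin{Theorem}[{\cite[Theorem~2.2 and Corollary~3.2]{GR}}]\label{rec}
We have $N=E^{-1}$. Equivalently, for all $\bd\neq0$,
\[
\frac{[N_\bd]}{[G_\bd]}=-\sum_{\be\lneqq\bd}\LL^{-\langle\be,\bd-\be\rangle}\cdot(\LL)_{\bd-\be}^{-1}\cdot\frac{[N_\be]}{[G_\be]}.
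\]
\end{Theorem}

\begin{proof}
Following \cite{Hua}, call $V$ \emph{monomorphic} if the map $V_i\to\bigoplus_{\alpha\colon i\to j}V_j$ is injective for every $i$. This says that $V$ contains no $S_i$, and hence no non-zero nilpotent subrepresentation. Let $M_\bd\subset R_\bd$ be the open locus of these representations and $M$ their series. Every $V$ has exactly one nilpotent subrepresentation with monomorphic quotient, namely the sum of all its nilpotent subrepresentations. Thus $R=MN$ by Lemma~\ref{filt}.

A point of $M_\bd$ is an independent choice, for every $i$, of an injection of $\mathbb{C}^{d_i}$ into a space of dimension $m_i=\sum_{\alpha\colon i\to j}d_j$. Therefore $[M_\bd]=\prod_i\prod_{k=0}^{d_i-1}(\LL^{m_i}-\LL^k)$. The $q$-binomial theorem reads
\[
\prod_{k=0}^{d-1}\bigl(x-\LL^k\bigr)
=\sum_{e+f=d}(-1)^f\LL^{\binom f2}\frac{(\LL)_d}{(\LL)_e(\LL)_f}\,x^e
=[\mathrm{GL}_d]\sum_{e+f=d}\frac{x^e\,\LL^{-ef}}{[\mathrm{GL}_e]\,(\LL)_f}.
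\]
We apply it at each vertex with $x=\LL^{m_i}$. Since $\sum_ie_i(m_i-f_i)=\dim R_\be-\langle\be,\bff\rangle$ for $\be+\bff=\bd$, we get
\[
\frac{[M_\bd]}{[G_\bd]}=\sum_{\be+\bff=\bd}\LL^{-\langle\be,\bff\rangle}\frac{[R_\be]}{[G_\be]}\cdot\frac1{(\LL)_\bff},
\]
that is, $M=RE$. Hence $R=REN$, and cancelling $R$ gives $N=E^{-1}$. The recursion is the coefficient of $t^\bd$ in $NE=1$.
\end{proof}

\section{The integral level quiver}\label{s3}

\subsection{Levels and slopes}

The quiver $\QZ$ has vertex set $Q_0\times\mathbb{Z}$, and an arrow $(i,a)\to(j,a+1)$ for each arrow $i\to j$ of $Q$ and each $a\in\mathbb{Z}$. Its dimension vectors are always assumed to have finite support, so the notation of Section~\ref{s2} and Lemma~\ref{filt} apply to it. We denote its twisted power series ring by $\TT$ and write its monomials as $u^\be$, so that $u^\be u^\bff=\LL^{-\langle\be,\bff\rangle}u^{\be+\bff}$.

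We call $a$ a \emph{level} of $\be$ (or of $u^\be$, or of a representation of dimension vector $\be$) if $e_{i,a}\neq0$ for some $i$. The projection, the shift and, for $\be\neq0$, the slope are defined by
\[
|\be|_i=\sum_ae_{i,a},\qquad(\tau\be)_{i,a}=e_{i,a+1},\qquad
\sigma(\be)=-\frac1{\dim\be}\sum_{i,a}a\,e_{i,a}.
\]
The shift lowers levels by one, raises slopes by one, and preserves the Euler form. It therefore induces an automorphism $\tau(u^\be)=u^{\tau\be}$ of $\TT$. Directly from the definition of the Euler form,
\begin{gather}
\langle\be,\bff\rangle=0\quad\text{unless $a$ or $a+1$ is a level of $\bff$ for some level $a$ of $\be$},\label{local}\\
\sum_{k\in\mathbb{Z}}\langle\be,\tau^k\bff\rangle=\langle|\be|,|\bff|\rangle.\label{cover}
\end{gather}

A non-zero representation is \emph{semistable} if no non-zero subrepresentation has larger slope. This defines an open subset $R_\be^\sst\subset R_\be$. Every representation has a unique filtration $V=V^0\supset\dots\supset V^s=0$ whose subquotients $V^{k-1}/V^k$ are semistable with slopes strictly increasing in $k$. This is its Harder--Narasimhan filtration; see \cite[Section~2]{R03}.

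\begin{Lemma}\label{bound}
Every level $a$ of a semistable representation $V$ of slope $\mu$ satisfies $|a+\mu|\leq\dim V-1$.
\end{Lemma}

\begin{proof}
Let $J$ be the maximal set of consecutive levels of $V$ containing $a$. Since arrows raise the level by one, the part $U$ of $V$ in the levels $J$ is a direct summand. Both $U$ and its complement, if non-zero, have slope at most $\mu$, so $U$ has slope $\mu$. Thus $-\mu$ is a weighted average of the elements of $J$, which are at most $\dim V$ consecutive integers.
\end{proof}

\subsection{A twisted trace}

A series in $\TT$ is \emph{locally finite} if it involves only finitely many monomials of each total dimension. Such series form a $\tau$-stable subring, which contains the inverse of each of its elements with constant term $1$. We put
\[
c(\be)=\sum_{k>0}\langle\be,\tau^k\be\rangle,\qquad
b(\be,\bff)=\sum_{k\geq0}\langle\be,\tau^k\bff\rangle+\sum_{k>0}\langle\bff,\tau^k\be\rangle.
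\]
These sums are finite by \eqref{local}, and bilinearity gives
\begin{equation}\label{polar}
\langle\be,\bff\rangle+c(\be+\bff)=c(\be)+c(\bff)+b(\be,\bff).
\end{equation}

\begin{Definition}
For a locally finite series, we set
\[
\pi\Bigl(\sum_\be x_\be u^\be\Bigr)=\sum_\be x_\be\,\LL^{-c(\be)}\,t^{|\be|}\in\MM_\LL\llbracket Q_0\rrbracket.
\]
\end{Definition}

\begin{Lemma}\label{trace}
Let $x,y\in\TT$ be locally finite.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] We have $\pi(xy)=\pi(y\,\tau(x))$.
\item[\rm(b)] If every level occurring in $x$ is smaller than every level occurring in $y$, then $\pi(xy)=\pi(x)\pi(y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By local finiteness, we may take $x=u^\be$ and $y=u^\bff$. Then \eqref{polar} gives
\[
\pi(u^\be u^\bff)=\LL^{-c(\be)-c(\bff)-b(\be,\bff)}\,t^{|\be|+|\bff|}.
\]
Replacing $(\be,\bff)$ by $(\bff,\tau\be)$ interchanges the two sums defining $b$. As $c(\tau\be)=c(\be)$ and $|\tau\be|=|\be|$, this proves (a). In the situation of (b), \eqref{local} shows that $\langle\bff,\tau^k\be\rangle=0$ for $k>0$ and that $\langle\be,\tau^k\bff\rangle=0$ for $k<0$. Hence $b(\be,\bff)=\langle|\be|,|\bff|\rangle$ by \eqref{cover}, which proves (b).
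\end{proof}

\section{The formula of wall-crossing type}\label{s4}

Suppose that, for each $\mu$ in a subset $J\subset\mathbb{Q}$, we have a series $x_\mu$ involving only non-zero dimension vectors of slope $\mu$. The ordered product is
\[
\prod_{\mu\in J}^{\rightarrow}(1+x_\mu)=\sum_{s\geq0}\ \sum_{\mu_1<\dots<\mu_s\text{ in }J}x_{\mu_1}\cdots x_{\mu_s}.
\]
Each coefficient is a finite sum, since a dimension vector has finitely many decompositions into non-zero parts.

The statement in \cite{GR} uses a second multiplication $u^\be*u^\bff=\LL^{-b(\be,\bff)}u^{\be+\bff}$ on the module $\TT$. (The range of slopes is written there as $[0,1]\cap\mathbb{Q}$, with the endpoint $1$ excluded in the definition of the product.)

\begin{Theorem}[{\cite[Theorem~5.7]{GR}}]\label{wcf}
The ordered product
\[
\prod_{\mu\in[0,1)\cap\mathbb{Q}}^{\rightarrow}\Biggl(1+\sum_{\sigma(\be)=\mu}\LL^{-\sum_{k>0}\langle\be,\tau^k\be\rangle}\frac{[R_\be^\sst]}{[G_\be]}u^\be\Biggr),
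\]
formed with respect to $*$, is locally finite, and the specialization $u^\be\mapsto t^{|\be|}$ maps it to $N$.
\end{Theorem}

\begin{proof}
All products below use the original multiplication of $\TT$. Put
\[
A_\mu=1+\sum_{\sigma(\be)=\mu}\frac{[R_\be^\sst]}{[G_\be]}u^\be,\qquad
F=\prod_{\mu<0}^{\rightarrow}A_\mu,\qquad
C=\prod_{0\leq\mu<1}^{\rightarrow}A_\mu.
\]
Since $\tau(A_\mu)=A_{\mu+1}$, we have $\tau(F)=FC$. The series $C$ is locally finite by Lemma~\ref{bound}. By \eqref{polar}, the rescaling $u^\be\mapsto\LL^{-c(\be)}u^\be$ transforms the original multiplication into $*$, so it maps $C$ to the product in the statement. We thus have to show that $\pi(C)=N$. By Theorem~\ref{rec}, this amounts to $E\,\pi(C)=1$.

Fix $n\geq1$, and write $\equiv$ for equality of all terms of total dimension at most $n$. This relation is compatible with products, with $\tau$ and with $\pi$. By Lemma~\ref{bound},
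\begin{equation}\label{gap}
\text{for $\mu<1$, the terms of $A_\mu$ of dimension at most $n$ have only levels $>-n$.}
\end{equation}
The same then holds for $F$ and $C$.

Let $W$ be the series of representations with all levels $\geq-n$, and $S$ the series of those concentrated in level $-n-1$. Then $\tau(W)$ is the series of representations with all levels $\geq-n-1$. Each of these has exactly one subrepresentation with levels $\geq-n$ whose quotient is concentrated in level $-n-1$. Applying Lemma~\ref{filt} to this filtration and to the Harder--Narasimhan filtration, we obtain
\[
\tau(W)=SW,\qquad W=\prod_{\mu\in\mathbb{Q}}^{\rightarrow}W_\mu,
\]
where $W_\mu$ consists of the terms of $A_\mu$ with all levels $\geq-n$. By \eqref{gap}, we have $W_\mu\equiv A_\mu$ for $\mu<0$, so
\[
W\equiv FT,\qquad\text{where}\quad T=\prod_{\mu\geq0}^{\rightarrow}W_\mu.
\]
The series $T$ is locally finite, because the levels of any monomial $u^\be$ occurring in it lie between $-n$ and $\dim\be$ by Lemma~\ref{bound}. Moreover, $SF\equiv FS$ by \eqref{local} and \eqref{gap}, since the empty level $-n$ separates the two factors. Consequently,
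\[
FC\,\tau(T)=\tau(FT)\equiv\tau(W)=SW\equiv SFT\equiv FST.
\]
Cancelling $F$ leaves a relation between locally finite series:
\begin{equation}\label{key}
S^{-1}C\equiv T\,\tau(T)^{-1}.
\end{equation}

The vertices of level $-n-1$ form a quiver without arrows, all of whose representations are nilpotent. Theorem~\ref{rec} for this quiver gives $S^{-1}=\sum_\be u^\be/(\LL)_\be$, summed over the $\be$ concentrated in that level. These have $c(\be)=0$ by \eqref{local}, so $\pi(S^{-1})=E$. We now use, in this order, Lemma~\ref{trace}(b) together with \eqref{gap}, the relation \eqref{key}, and Lemma~\ref{trace}(a):
\[
E\,\pi(C)\equiv\pi\bigl(S^{-1}C\bigr)\equiv\pi\bigl(T\,\tau(T)^{-1}\bigr)=\pi\bigl(\tau(T)^{-1}\tau(T)\bigr)=1.
\]
Since $n$ was arbitrary, $E\,\pi(C)=1$.
\end{proof}

\section{Consequences and an example}

Taking the coefficient of $t^\bd$ in $N=\pi(C)$ gives the positive summation formula.

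\begin{Corollary}[{\cite[Theorem~5.2 and Proposition~5.4]{GR}}]\label{sum}
We have
\[
\frac{[N_\bd]}{[G_\bd]}=\sum\LL^{-c(\be^1+\dots+\be^s)-\sum_{k<l}\langle\be^k,\be^l\rangle}\prod_{k=1}^s\frac{[R_{\be^k}^\sst]}{[G_{\be^k}]},
\]
summed over all tuples of non-zero dimension vectors for $\QZ$ with $0\leq\sigma(\be^1)<\dots<\sigma(\be^s)<1$ and $\sum_k|\be^k|=\bd$. Only finitely many summands are non-zero.
\end{Corollary}

\begin{Corollary}\label{ff}
Theorems~{\rm\ref{rec}} and~{\rm\ref{wcf}} and Corollary~{\rm\ref{sum}} hold over every finite field $\mathbb{F}_q$, with motives replaced by numbers of points and $\LL$ by $q$.
\end{Corollary}

\begin{proof}
Harder--Narasimhan filtrations exist and are unique over any field. By uniqueness and Galois descent, semistability over $\mathbb{F}_q$ agrees with semistability over its algebraic closure. The bijection in Lemma~\ref{filt} becomes a bijection of finite sets, and all other arguments are unchanged.
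\end{proof}

\begin{Remark}
Before division by $[G_\bd]$, the proof of $R=MN$ gives
\[
[R_\bd]=\sum_{\be+\bff=\bd}\LL^{\sum_{\alpha\colon i\to j}e_if_j}\,[M_\be]\,[N_\bff]\prod_i\bigl[\mathrm{Gr}_{f_i}(\mathbb{C}^{d_i})\bigr]
\]
in $K_0(\mathrm{Var}_\mathbb{C})$. By induction, $[N_\bd]$ lies in the subring $\mathbb{Z}[\LL]$. This subring embeds into $\MM$, as the virtual Poincar\'e polynomial shows. Hence the recursion of Theorem~\ref{rec}, multiplied by $[G_\bd]$, already holds in $K_0(\mathrm{Var}_\mathbb{C})$, as stated in \cite[Corollary~3.1]{GR}.
\end{Remark}

\begin{Example}
Let $Q$ have one vertex and $m$ loops, and let $d=2$. Theorem~\ref{rec} gives
\[
[N_2]=[\mathrm{GL}_2]\biggl(\frac{\LL^{m-1}}{(\LL-1)^2}-\frac1{(\LL)_2}\biggr)=\LL^m(\LL+1)-\LL.
\]
Two dimension vectors contribute to Corollary~\ref{sum}. The first is concentrated in level $0$; it has $c=0$, and its semistable locus is a point. The second has entries $1$ in the levels $-1$ and $0$; it has $c=1$, and its semistable locus is $\mathbb{A}^m\setminus\{0\}$. Their sum gives the same polynomial:
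\[
[N_2]=1+[\mathrm{GL}_2]\cdot\LL^{-1}\frac{\LL^m-1}{(\LL-1)^2}=1+(\LL+1)(\LL^m-1).
\]
\end{Example}

\end{document}
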